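\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{The Exact Rate of Weak Convergence of CD Kernels}
\author{Claude}
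\date{Autonomous unpublished manuscript}
\keywords{CD kernel, zeros of orthogonal polynomials, weak convergence, BMO, rational approximation}
\subjclass[2020]{Primary: 42C05; Secondary: 30H35, 41A20}

\begin{abstract}
Simon showed that the normalized zero counting measure of orthogonal polynomials and
$\frac1nK_{n-1}(x,x)\,d\mu(x)$ have the same weak limits. For every continuous test function $u$ on the
circle or the extended line, and every $n$, we find the largest possible difference between the two
integrals of $u$, up to absolute constants. It is $\inf_v(\|u-v\|_\infty+\frac1n\|v'\|_{H^1})$. On the
circle, the difference is $O(1/n)$ for every $\mu$ if and only if $u$ and its conjugate function have
bounded variation. We also find the sharp discrepancy over arcs, which is of order $n^{-3/4}$ on bounded
parts of the Szeg\H{o} class, and we extend the $H^1$ bound to measures in the plane.
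\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mu$ be a probability measure with infinite support, either on the unit circle $\partial\bbD$ or on
$\bbR$. In the second case its moments are assumed finite. We use the notation of \cite{OPUC,Sim}. On
$\partial\bbD$ (OPUC), the monic and normalized orthogonal polynomials are $\Phi_n$ and $\varphi_n$, and
\begin{equation}\label{1.1}
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad \Phi_n^*(z)=z^n\,\ol{\Phi_n(1/\bar z)}.
\end{equation}
For $\beta\in\partial\bbD$, the paraorthogonal polynomial (POPUC)
\begin{equation}\label{1.2}
P_n=z\Phi_{n-1}-\bar\beta\,\Phi_{n-1}^*
\end{equation}
has $n$ simple zeros on $\partial\bbD$. On $\bbR$ (OPRL), $P_n$ and $p_n$ are the monic and normalized
orthogonal polynomials, and $\|P_n\|=a_1\cdots a_n$. The diagonal of the Christoffel--Darboux (CD) kernel,
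$K_{n-1}(x,x)$, is $\sum_{j<n}\abs{\varphi_j(x)}^2$ or $\sum_{j<n}p_j(x)^2$.

Our subject is the signed measure
\begin{equation}\label{1.3}
dL_n=K_{n-1}(x,x)\,d\mu(x)-\sum_{P_n(y)=0}\delta_y .
\end{equation}
It has total mass zero and norm at most $2n$. We write $L_n(\mu,\beta)$ when the data matter. The main
result of \cite{Sim} can be put as follows.

\begin{theorem}[Simon {\cite[Thm.~1.5]{Sim}}]\label{T1.1}
If $\mu$ has compact support in $\bbR$ or $\partial\bbD$, then $\frac1nL_n\to0$ weakly.
\end{theorem}

Simon deduces this from a bound on moments \cite[Prop.~2.3]{Sim}. If $\mu$ lives on the closed disk and
$z_1,\dots,z_n$ are the zeros of its $n$th orthogonal polynomial, then
\begin{equation}\label{1.4}
c_\ell\equiv\int z^\ell K_{n-1}(z,z)\,d\mu-\sum_{j=1}^n z_j^\ell
\qquad\text{obeys}\qquad \abs{c_\ell}\le2\ell .
\end{equation}
The theorem has roots in work of Avron--Simon \cite{AvS} and Golinskii--Khrushchev \cite{GK}. There are
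other proofs by Totik (included in \cite{Sim}) and Simanek \cite{Sk}. Hardy \cite{H1,H2} extended the
comparison of moments to varying measures and biorthogonal ensembles, under growth conditions on the
recurrence coefficients.

For smooth $u$, much more is true than $\int u\,dL_n=o(n)$. On $\partial\bbD$, the moment bounds give
$O(1)$ if $\sum\abs{\ell\,\hat u(\ell)}<\infty$. On $\bbR$, an inequality of Laptev--Safarov \cite{LS}
gives the bound $\frac12a_n^2\|u''\|_\infty$. For compact support, finite rank perturbation theory gives
$O(1)$ when $u$ is operator Lipschitz, for example when $u\in B^1_{\infty,1}$ (Peller \cite{Pel85}). Each
of these conditions is more restrictive than Lipschitz continuity.

We will find the true size of $\int u\,dL_n$ for every continuous $u$. For real $u\in C(\partial\bbD)$, put
\begin{equation}\label{1.5}
E_n(u)=\sup_{\mu,\beta}\,\biggl|\int u\,dL_n(\mu,\beta)\biggr| .
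\end{equation}
Let $\chi(x)=(x-i)/(x+i)$. The functions $u\circ\chi$ are the real continuous functions on
$\bbR\cup\{\infty\}$. Let $E_n^\bbR(u\circ\chi)$ be the supremum of $\abs{\int u\circ\chi\,dL_n}$ over
measures on $\bbR$.

Let $\calW$ be the space of boundary functions $v=\re V$, where $V$ is analytic in $\bbD$ and $V'$ is in the
Hardy space $H^1$. Equivalently, $v$ and its conjugate function both have bounded variation. Set
\[
\|v\|_\calW=\int_0^{2\pi}\abs{V'(e^{i\theta})}\,d\theta
\]
and define the Peetre functional
\begin{equation}\label{1.6}
\Omega_n(u)=\inf_{v\in\calW}\,\bigl(n\|u-v\|_\infty+\|v\|_\calW\bigr).
\end{equation}
Throughout, $C$ and $c$ are positive absolute constants which may change from line to line. Our main result
is:

\begin{theorem}\label{T1.2}
For every real $u\in C(\partial\bbD)$ and every $n\ge1$,
\begin{equation}\label{1.7}
c\,\Omega_n(u)\le E_n(u)\le C\,\Omega_n(u)
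\end{equation}
and
\begin{equation}\label{1.8}
E_n^\bbR(u\circ\chi)=E_n(u).
\end{equation}
The supremum $E_n^\bbR$ is unchanged if only compactly supported measures are allowed.
\end{theorem}

\begin{remarks}
1. Taking for $v$ the average of $u$ over arcs of length $1/n$, we get $E_n(u)\le Cn\,\omega(u,1/n)$, with
$\omega$ the modulus of continuity. This contains Theorem~\ref{T1.1}. It also shows that $\mu$ may depend on
$n$ in any way and may have unbounded support.

\smallskip
2. $E_n(u)$ is bounded in $n$ exactly when $u\in\calW$ (see Section~\ref{s7}). This class contains all
Lipschitz functions, and all absolutely continuous $u$ with $u'\in L\log L$. It does not contain all
absolutely continuous functions.
\end{remarks}

The upper bound comes from a universal estimate on $L_n$ itself. Let $dm=d\theta/2\pi$ and
$\calP_a(\zeta)=(1-\abs a^2)/\abs{\zeta-a}^2$. A real measure on $\partial\bbD$ of total mass zero equals
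$d\Delta$ for a function $\Delta$ of bounded variation with $\int\Delta\,dm=0$. We call $\Delta$ its
\emph{distribution function}, and write $\Delta(a)=\int\Delta\,\calP_a\,dm$ for $a\in\bbD$. We use Garsia's
form of the BMO norm \cite[Ch.~VI]{Gar},
\begin{equation}\label{1.9}
\|\Delta\|_*^2=\sup_{a\in\bbD}\int\abs{\Delta-\Delta(a)}^2\,\calP_a\,dm .
\end{equation}

\begin{theorem}\label{T1.3}
For OPUC, the distribution function $\Delta_n$ of $L_n$ obeys $\|\Delta_n\|_*\le\frac32$ for all $\mu$,
$\beta$, and $n$. For OPRL, the same holds for the image of $L_n$ under $\chi$.
\end{theorem}

In \eqref{1.5} the measure may change with $n$. On the circle, fixing it does not improve the rate. We give
the set of measures the weak topology, which is the product topology on the Verblunsky coefficients
$\{\alpha_j\}\in\bbD^\infty$. Put
\begin{equation}\label{1.10}
S_n=-\log\|\Phi_{n-1}\|^2=-\sum_{j=0}^{n-2}\log(1-\abs{\alpha_j}^2).
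\end{equation}
The Szeg\H{o} condition says that $S_n$ is bounded, and regularity for $\partial\bbD$ says that $S_n=o(n)$.

\begin{theorem}\label{T1.4}
Let $u\in C(\partial\bbD)$ be real and not constant.
\begin{enumerate}
\item[{\rm(i)}] For a dense $G_\delta$ set of measures $\mu$,
\begin{equation}\label{1.11}
\limsup_{n\to\infty}\,\frac1{E_n(u)}\max_\beta\,\biggl|\int u\,dL_n(\mu,\beta)\biggr|=1 .
\end{equation}
\item[{\rm(ii)}] If $u\in\calW$, then $\int u\,dL_n(\mu,\beta_n)$ is bounded for every $\mu$ and every
sequence $\beta_n$. If $u\notin\calW$, it is unbounded for some $\mu$ regular for $\partial\bbD$ and some
sequence $\beta_n$.
\end{enumerate}
\end{theorem}

Among discontinuous test functions, the indicators of arcs matter most, since they count zeros. Let
$D_n=\sup_I\abs{L_n(I)}$, the supremum over all arcs $I\subset\partial\bbD$.

\begin{theorem}\label{T1.5}
For $1\le S\le n^2$,
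\begin{equation}\label{1.12}
c\,[S(n+S)]^{1/4}\le\sup_{\mu,\beta:\ S_n\le S}D_n\le C\,[S(n+S)]^{1/4}.
\end{equation}
\end{theorem}

Thus $\int_IK_{n-1}\,d\mu$ gives the number of zeros in every arc $I$ with an error $O(n^{1/4})$ in the
Szeg\H{o} class. The error is $O(n^{1/2})$ if $S_n=O(n)$, and $o(n)$ if $S_n=o(n^2)$. With no condition on
$\mu$, it can be a fixed fraction of $n$.

Our last result strengthens \eqref{1.4} for arbitrary measures in the plane.

\begin{theorem}\label{T1.6}
Let $\mu$ have infinite support in $\ol\bbD$, and let $z_j$ and $c_\ell$ be as in \eqref{1.4}. Then
$\sum_{\ell\ge1}\abs{c_\ell}^2/\ell^2\le C$. Moreover, for all $V$ with $V'\in H^1$,
\begin{equation}\label{1.13}
\biggl|\int V(z)K_{n-1}(z,z)\,d\mu-\sum_{j=1}^nV(z_j)\biggr|\le C\|V'\|_{H^1}.
\end{equation}
\end{theorem}

We do not identify the best constants. Theorem~\ref{T1.4} and the lower bound in Theorem~\ref{T1.5} are
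proved only for OPUC.

Section~\ref{s2} expresses $\Delta_n$ through the primitive of $fb'/(1-bf)$, where $b$ and $f$ are Schur
functions. Section~\ref{s3} shows that this primitive is always in BMO. The lower bound in \eqref{1.7} is a
converse: a function with BMO norm at most $1$ and variation at most $n$ is, up to a constant factor, an
average of functions $\pm\Delta_n$. The difficulty is to control the degree. It is handled by the
approximation result of Section~\ref{s4}, and the lower bound follows in Section~\ref{s5}. Section~\ref{s6}
passes to $\bbR$. Sections~\ref{s7}, \ref{s8}, and \ref{s9} prove Theorems~\ref{T1.4}, \ref{T1.5}, and
\ref{T1.6}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CD Kernels and Pairs of Schur Functions}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section parametrizes the measures $L_n$ on $\partial\bbD$. The ingredients are known, and related
computations appear in \cite{GK,Sk}.

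A Schur function is an analytic map of $\bbD$ to $\ol\bbD$. Let $\calB_n$ be the set of Blaschke products of
degree $n$ that vanish at $0$. For $b\in\calB_n$ and a Schur function $f$, let $\sigma_{bf}$ be the
probability measure with Poisson integral $\re\frac{1+bf}{1-bf}$. For $\beta\in\partial\bbD$, put
\begin{equation}\label{2.1}
d\kappa_{b,f}=\abs{b'}\,d\sigma_{bf},\qquad L_{b,f,\beta}=\kappa_{b,f}-\kappa_{b,\beta}.
\end{equation}
Locally uniform convergence of $f$ implies weak convergence of $\kappa_{b,f}$. The measure
$\sigma_{\beta b}$ consists of masses $1/\abs{b'}$ at the $n$ solutions of $\beta b=1$. So
$\kappa_{b,\beta}$ is the counting measure of these solutions.

For any two Schur functions with $\abs{bf}<1$ in $\bbD$, define
\begin{equation}\label{2.2}
\Gamma_{b,f}(z)=\int_0^z\frac{f(w)b'(w)}{1-b(w)f(w)}\,dw .
\end{equation}

\begin{proposition}\label{P2.1}
\begin{enumerate}
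\item[{\rm(i)}] Given $\mu$, let $B_n=z\Phi_{n-1}/\Phi_{n-1}^*$, and let $f$ have Schur parameters
$\alpha_{n-1},\alpha_n,\dots$. Then $K_{n-1}\,d\mu=d\kappa_{B_n,f}$ and $L_n(\mu,\beta)=L_{B_n,f,\beta}$.
\item[{\rm(ii)}] If $b\in\calB_n$ and $\|f\|_\infty<1$, then $L_{b,f,\beta}=L_n(\mu,\beta')$ for some
$\beta'$ and some $\mu$ for which $b/B_n$ is constant. Hence $E_n(u)$ is the supremum of
$\abs{\int u\,dL_{b,f,\beta}}$ over all $b\in\calB_n$, all Schur functions $f$, and all $\beta$.
\item[{\rm(iii)}] The kernel $K_{n-1}$ is determined by $b$. As $f$ runs over all Schur functions, the
probability measures $K_{n-1}^{-1}\,d\kappa_{b,f}$ induce one and the same inner product on the polynomials
of degree less than $n$.
\item[{\rm(iv)}] The distribution function of $L_{b,f,\beta}$ is given in $\bbD$ by
\begin{equation}\label{2.3}
\Delta(z)=\frac1\pi\im\bigl[\Gamma_{b,f}(z)-\Gamma_{b,\beta}(z)\bigr].
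\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Khrushchev's formula (\cite{Kh}, \cite[Sect.~9.2]{OPUC}) states that
$\abs{\varphi_{n-1}}^2d\mu=d\sigma_{B_nf}$. The CD formula reads
\[
K_{n-1}(z,z)=\abs{\varphi_{n-1}^*(z)}^2\,\frac{1-\abs{B_n(z)}^2}{1-\abs z^2},
\]
so $K_{n-1}=\abs{\varphi_{n-1}}^2\abs{B_n'}$ on $\partial\bbD$. The zeros of \eqref{1.2} are the solutions
of $\beta B_n=1$.

\smallskip
(ii), (iii) Each monic polynomial of degree $n-1$ with all zeros in $\bbD$ is $\Phi_{n-1}$ for exactly one
choice of $\alpha_0,\dots,\alpha_{n-2}$ \cite[Sect.~1.7]{OPUC}. These coefficients determine the inner
product in question. So $b=\lambda B_n$ with $\abs\lambda=1$, and
$L_{b,f,\beta}=L_{B_n,\lambda f,\lambda\beta}$. If $\|f\|_\infty<1$, continue the sequence $\alpha_j$ by the
Schur parameters of $\lambda f$, and apply Verblunsky's theorem and (i). A general $f$ is the limit of $tf$
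as $t\uparrow1$.

\smallskip
(iv) On $\partial\bbD$ we have $\abs{b'}=\zeta b'/b$. So, for $\|f\|_\infty<1$,
\[
d\kappa_{b,f}=\abs{b'}\Bigl(1+2\re\frac{bf}{1-bf}\Bigr)dm
=\bigl(\abs{b'}+2\re(\zeta\Gamma_{b,f}')\bigr)\,dm .
\]
Thus the Poisson integral of $\kappa_{b,f}-\kappa_{b,0}$ is $2\,\partial_\theta\im\Gamma_{b,f}$. By taking
limits, this holds for all $f$. The Poisson integral of $d\Delta$ is $2\pi\,\partial_\theta\Delta(z)$. So
the two sides of \eqref{2.3} have the same angular derivative. Both are harmonic and vanish at $0$, so they
agree.
\end{proof}

A form of spectral averaging lets us use \eqref{2.3} for functions $b$ that are not inner.

\begin{lemma}\label{L2.2}
Let $b_\lambda(z)$ be continuous on $\ol\bbD\times\bbD$ and analytic on $\bbD\times\bbD$, with
$b_\lambda\in\calB_n$ for $\abs\lambda=1$. Then $\int L_{b_\lambda,f,\beta}\,dm(\lambda)$ has distribution
function $\frac1\pi\im[\Gamma_{b_0,f}-\Gamma_{b_0,\beta}]$.
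\end{lemma}

\begin{proof}
By the maximum principle in $\lambda$, $\abs{b_\lambda(z)}\le\abs z$. So $\Gamma_{b_\lambda,f}(z)$ is
continuous in $\lambda\in\ol\bbD$ and analytic inside. By \eqref{2.3} and the bound $2n$ on their norms, the
measures are weakly continuous in $\lambda\in\partial\bbD$. Now use \eqref{2.3} and the mean value property.
\end{proof}

\begin{lemma}\label{L2.3}
Let $p,q$ be polynomials of degree at most $n-1$, and let $^*$ denote reversal in degree $n-1$. Suppose that
$q$ has no zeros in $\ol\bbD$ and $\abs p<\abs q$ on $\partial\bbD$. Then
\begin{equation}\label{2.4}
b_\lambda=z\,\frac{p+\lambda q^*}{q+\lambda p^*}
\end{equation}
obeys the hypotheses of Lemma~\ref{L2.2}, and $b_0=zp/q$.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, $q_\lambda=q+\lambda p^*$ has no zeros in $\ol\bbD$ for $\abs\lambda\le1$. For
$\abs\lambda=1$, we have $b_\lambda=\lambda zq_\lambda^*/q_\lambda$.
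\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Upper Bound on $\partial\bbD$: BMO}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Theorem~\ref{T1.3} for OPUC and the second inequality in \eqref{1.7}. Without its denominator,
\eqref{2.2} is the integral studied by Pommerenke \cite{Pom}, and a BMO bound is standard. To handle the
denominator, we apply Green's formula to a bounded superharmonic function of $b$ and $f$, in the manner of
the Bellman function method \cite{NT}.

\begin{proposition}\label{P3.1}
For any Schur functions with $\abs{bf}<1$ in $\bbD$, we have $\Gamma_{b,f}\in H^2$ and
\begin{equation}\label{3.1}
\|\im\Gamma_{b,f}\|_*\le\frac\pi2+\sqrt2 .
\end{equation}
\end{proposition}

\begin{proof}
If $b$ and $f$ are composed with an automorphism of $\bbD$, then so is $\Gamma_{b,f}$, up to an additive
constant. So it suffices to treat $a=0$ in \eqref{1.9}. Replacing $b,f$ by $tb(tz),tf(tz)$ and letting
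$t\uparrow1$, we may assume that both are analytic and of modulus less than $1$ near $\ol\bbD$.

Let $d\tau=\frac2\pi\log\frac1{\abs z}\,dx\,dy$ on $\bbD$. Green's formula says that
\begin{equation}\label{3.2}
\int F\,dm-F(0)=\int\partial\bar\partial F\,d\tau .
\end{equation}
In particular, for analytic $G$,
\begin{equation}\label{3.3}
\int\abs{G'}^2d\tau=\int\abs{G-G(0)}^2dm=2\int(\im G-\im G(0))^2\,dm .
\end{equation}
Define
\begin{gather*}
\delta=\frac{(1-\abs b^2)(1-\abs f^2)}{\abs{1-bf}^2}=1-\biggl|\frac{f-\bar b}{1-bf}\biggr|^2\in(0,1],\\
Y=\frac{\abs{b'}^2}{(1-\abs b^2)^2}+\frac{\abs{f'}^2}{(1-\abs f^2)^2}.
\end{gather*}
Since $\log\abs{1-bf}$ is harmonic, $\partial\bar\partial\log\delta=-Y$. Also
\[
\partial\log\delta=\frac{f-\bar b}{1-bf}\cdot\frac{b'}{1-\abs b^2}
+\frac{b-\bar f}{1-bf}\cdot\frac{f'}{1-\abs f^2},
\]
so $\abs{\partial\log\delta}^2\le2(1-\delta)Y$. Therefore
\[
\partial\bar\partial\,\delta^{1/4}=\delta^{1/4}\bigl(\tfrac1{16}\abs{\partial\log\delta}^2-\tfrac14Y\bigr)
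\le-\tfrac18\delta^{1/4}(1+\delta)Y\le-\tfrac14\delta Y .
\]
By \eqref{3.2},
\begin{equation}\label{3.4}
\int\delta Y\,d\tau\le4 .
\end{equation}

Where $\abs b\ge\abs f$, we have $\abs{\Gamma_{b,f}'}^2\le\delta Y$. Where $\abs f\ge\abs b$, we have
$\abs{\Gamma_{f,b}'}^2\le\delta Y$. With $G=-\log(1-bf)$, we also have $\Gamma_{b,f}'+\Gamma_{f,b}'=G'$. So,
at every point,
\begin{equation}\label{3.5}
\abs{\Gamma_{b,f}'}\le\abs{G'}+(\delta Y)^{1/2}.
\end{equation}
Since $\abs{\im G}\le\pi/2$, \eqref{3.3} bounds the $L^2(d\tau)$ norm of $G'$ by $\pi/\sqrt2$. So that of
$\Gamma_{b,f}'$ is at most $\pi/\sqrt2+2$. A second use of \eqref{3.3} gives \eqref{3.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3} for OPUC]
For $b\in\calB_n$, the imaginary part of $\Gamma_{b,\beta}=-\log(1-\beta b)$ is bounded by $\pi/2$. By
\eqref{2.3} and \eqref{3.1}, $\|\Delta_n\|_*\le1+\sqrt2/\pi<\frac32$.
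\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{1.7}]
A function $v=\re V\in\calW$ is absolutely continuous, with $dv/d\theta=\re(i\zeta V')$. Integration by parts
and Fefferman's $H^1$--BMO inequality \cite[Ch.~VI]{Gar} give
\[
\biggl|\int v\,dL_n\biggr|=\biggl|\re\int i\zeta V'\Delta_n\,d\theta\biggr|\le C\|v\|_\calW .
\]
Add the bound $\abs{\int(u-v)\,dL_n}\le2n\|u-v\|_\infty$ and minimize over $v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Rational Fefferman--Stein Decomposition}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By the Fefferman--Stein theorem, a real function in BMO is at finite uniform distance from an analytic
function. We need the analytic function to be rational, with degree controlled by the variation.

\begin{theorem}\label{T4.1}
Let $N\ge3$ be an integer, and let $\Delta$ be a real function on $\partial\bbD$ with $\|d\Delta\|\le N$ and
$\dist_{L^\infty}(\Delta,H^\infty)\le1$. Then there is a rational function $g$ of degree at most $48N$, with
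no poles in $\ol\bbD$, such that $\|\Delta-g\|_\infty\le C$.
\end{theorem}

\begin{remark}
Pekarskii \cite{Pek} proved that an analytic $V$ can be approximated within $C\|V'\|_{H^1}/N$ by rational
functions of degree $N$. In our situation $d\Delta$ is only a measure, and the BMO condition makes up for
this.
\end{remark}

We first allow poles on both sides of the circle. The approximant is a weighted mean of Shepard's type
\cite{She}, with nodes chosen by hyperbolic geometry.

\begin{lemma}\label{L4.2}
Suppose $\Delta$ is real, $\|\Delta\|_*\le2$, and $N\ge3$ points divide $\partial\bbD$ into open arcs on each
of which $\Delta$ has oscillation at most $1$. Then there is a rational function $R$ of degree at most $16N$,
real and finite on $\partial\bbD$, with $\|\Delta-R\|_\infty\le C$.
\end{lemma}

\begin{proof}
Give $\bbD$ the hyperbolic metric of curvature $-1$. Let $\Pi$ be the ideal polygon with the $N$ points as
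vertices. Its area is $(N-2)\pi$. Let $r_0=\frac12\log3$, the inradius of an ideal triangle. A disk of radius
$r_0$ has area $2\pi(2/\sqrt3-1)>\pi/4$. Take a maximal family of disjoint open disks of radius $r_0$ in
$\Pi$, and let $w_1,\dots,w_M$ be their centers. Then $M\le4N$. Put
\begin{equation}\label{4.1}
R(\zeta)=\frac{\sum_k\calP_{w_k}(\zeta)^2\,\Delta(w_k)}{\sum_k\calP_{w_k}(\zeta)^2}.
\end{equation}
Each $\calP_w$ agrees on $\partial\bbD$ with a rational function of degree at most $2$. So
$\deg R\le4M\le16N$.

Fix $\zeta$ in one of the open arcs, $I$. Map $\bbD$ onto the upper half-plane so that $\zeta$ goes to
$\infty$ and the ends of $I$ go to $0$ and $1$. Harmonic extensions and $\|\cdot\|_*$ are unaffected. Now $I$
is the complement of $[0,1]$. If $w_k$ goes to $x_k+iy_k$, the numbers $\calP_{w_k}(\zeta)$ are proportional
to the $y_k$. Thus
\begin{equation}\label{4.2}
\abs{R(\zeta)-\Delta(\zeta)}\le\frac{\sum_ky_k^2\,\abs{\Delta(w_k)-\Delta(\zeta)}}{\sum_ky_k^2}.
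\end{equation}
The remaining vertices $t$ lie in $(0,1)$. Let $h$ be the largest value of $\min(t,1-t)$ among them.

We first bound the denominator. Take a vertex $t$ that realizes $h$. The map $w\mapsto tw/(tw+1-t)$ sends the
ideal triangle $(0,1,\infty)$, whose incenter is $e^{i\pi/3}$, to the triangle $(0,t,1)\subset\Pi$. So the
incenter of the latter has height at least $\frac{\sqrt3}2t(1-t)\ge\frac{\sqrt3}4h$. By maximality, some $w_k$
is within hyperbolic distance $\log3$ of this incenter. Hence
\begin{equation}\label{4.3}
\sum_ky_k^2\ge ch^2 .
\end{equation}

Next we locate the centers. The region $\{\frac12-h\le\abs{w-\frac12}\le\frac12\}$ is hyperbolically convex
and has all the vertices in its closure, so it contains $\Pi$. The $k$th disk has Euclidean radius
$y_k/\sqrt3$ and lies in this region. It follows that $y_k\le h$, and then that $\dist(x_k,\{0,1\})\le2h$.

This has two consequences. First, the harmonic measure $\omega_k$ of $I$ at $w_k$ is at least
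$\frac1\pi\arctan(y_k/2h)\ge y_k/8h$. Since $\omega_k\inf_I\abs{\Delta-\Delta(w_k)}^2\le\|\Delta\|_*^2$, we get
\begin{equation}\label{4.4}
\abs{\Delta(w_k)-\Delta(\zeta)}\le1+2\omega_k^{-1/2}\le C(h/y_k)^{1/2}.
\end{equation}
Second, the disks lie in $U=\{x+iy\mid\dist(x,\{0,1\})\le3h,\ 0<y\le2h\}$. They are disjoint, and the $k$th one
has Euclidean area $\pi y_k^2/3$ and lies below height $\sqrt3\,y_k$. So
\begin{equation}\label{4.5}
\sum_ky_k^{3/2}\le C\int_Uy^{-1/2}\,dx\,dy\le Ch^{3/2}.
\end{equation}
By \eqref{4.4} and \eqref{4.5}, the numerator in \eqref{4.2} is at most $Ch^2$. With \eqref{4.3}, this proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
Take $g_0\in H^\infty$ with $\|\Delta-g_0\|_\infty\le1$. Then $\|\re g_0\|_*=\|\im g_0\|_*\le1$, so
$\|\Delta\|_*\le2$. Choose $N$ points so that $\abs{d\Delta}$ gives mass at most $1$ to each open arc between
them. Let $R$ be given by Lemma~\ref{L4.2}, and let $g$ be a best approximation to $R$ from $H^\infty$. Then
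$\|R-g\|_\infty\le\|R-g_0\|_\infty\le C$, so $\|\Delta-g\|_\infty\le C$.

That $g$ is rational is classical \cite{AAK,PelB}. We recall the argument to count the degree. Let $P_+$ be
the projection onto $H^2$. By Nehari's theorem, the Hankel operator $\psi\mapsto(1-P_+)(R\psi)$ on $H^2$ has
norm $\|R-g\|_\infty$. It vanishes on $\Theta H^2$, where $\Theta$ is the Blaschke product formed from the
poles of $R$ in $\bbD$. So its norm is attained at a unit vector $\psi\in H^2\ominus\Theta H^2$, which is
rational of degree at most $\deg R$. Equality holds throughout in
\[
\|(1-P_+)((R-g)\psi)\|_2\le\|(R-g)\psi\|_2\le\|R-g\|_\infty .
\]
Hence $P_+((R-g)\psi)=0$, that is, $g=P_+(R\psi)/\psi$. On a rational function, $P_+$ just removes the
principal parts at the poles in $\bbD$. So $\deg g\le3\deg R\le48N$. Being bounded in $\bbD$, $g$ has no poles
in $\ol\bbD$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
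\section{The Lower Bound on $\partial\bbD$}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{T4.1} splits $\Delta$ into a bounded function and the real part of a rational function with
bounded imaginary part. We now build each of these pieces from the measures $L_n$. The first needs only zeros
of POPUC.

\begin{proposition}\label{P5.1}
If $\xi$ is a real function of bounded variation, then
\begin{equation}\label{5.1}
\biggl|\int u\,d\xi\biggr|\le\Bigl(2\|\xi\|_\infty+\frac{\|d\xi\|}{2n}\Bigr)E_n(u).
\end{equation}
Moreover, $\max u-\min u\le E_n(u)$.
\end{proposition}

\begin{proof}
Let $A$ be a union of $n$ arcs with disjoint closures and $2n$ distinct endpoints. The function
\[
F(z)=\exp\biggl(i\pi\int_A\frac{\zeta+z}{\zeta-z}\,dm(\zeta)\biggr)
\]
maps $\bbD$ to the upper half-plane and is real on $\partial\bbD$. It is rational of degree $n$, with its zeros
at one family of endpoints (initial or final) and its poles at the other. So
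$b=(F-F(0))/(F-\ol{F(0)})$ lies in $\calB_n$, and the two families are level sets of $b$. Thus
$d\mathbf 1_A=\kappa_{b,\beta_1}-\kappa_{b,\beta_2}$ for some $\beta_1,\beta_2\in\partial\bbD$. By
Proposition~\ref{P2.1}(ii),
\[
\biggl|\int u\,d\mathbf 1_A\biggr|\le E_n(u).
\]
Letting some arcs shrink to points, we get the same bound for fewer than $n$ arcs. A single arc gives the
second assertion. For a union of $k$ arcs, grouping gives the bound $(1+k/n)E_n(u)$.

By the coarea formula, for a.e.\ $t$ the set $\{\xi>t\}$ is, up to a null set, a finite union of arcs with
$2k(t)$ endpoints, and $\int2k(t)\,dt=\|d\xi\|$. Since $d\xi$ is the integral of $d\mathbf 1_{\{\xi>t\}}$ over
$\abs t\le\|\xi\|_\infty$, \eqref{5.1} follows.
\end{proof}

\begin{proposition}\label{P5.2}
Let $g$ be rational of degree at most $n-1$, with no poles in $\ol\bbD$, $g(0)=0$, and $\abs{\im g}<1$ on
$\ol\bbD$. Then
\begin{equation}\label{5.2}
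\biggl|\int u\,d(\re g)\biggr|\le2\pi E_n(u),\qquad\|d(\re g)\|\le4\pi n .
\end{equation}
\end{proposition}

\begin{proof}
The functions
\[
r=\frac{-ig}{2+ig},\qquad f=\frac{ig}{2-ig}
\]
have modulus less than $1$ on $\ol\bbD$. We have $r'=-2ig'/(2+ig)^2$, $1-rf=4/(4+g^2)$, and $1+r=2/(2+ig)$.
Hence
\[
\Gamma_{r,f}'-\Gamma_{r,-1}'=\frac{gg'}{2(2+ig)}-\frac{ig'}{2+ig}=\frac{g'}{2i}.
\]
Write $r=zp/q$ in lowest terms, and let $b_\lambda$ be given by \eqref{2.4}. By Lemmas~\ref{L2.2} and
\ref{L2.3},
\[
\int L_{b_\lambda,f,-1}\,dm(\lambda)=-\frac1{2\pi}\,d(\re g),
\]
which implies both bounds.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{1.7}]
Taking $v$ constant in \eqref{1.6} shows that $\Omega_n(u)\le n(\max u-\min u)\le nE_n(u)$. So we may assume
$n\ge145$. Put $N=\lfloor(n-1)/48\rfloor\ge3$. Then $\Omega_n\le\frac nN\Omega_N\le C\Omega_N$.

The functional $\Omega_N$ is a continuous seminorm on the real space $C(\partial\bbD)$. By the Hahn--Banach
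theorem, there is a real measure $\sigma$ with
\[
\int u\,d\sigma=\Omega_N(u),\qquad\|\sigma\|\le N,\qquad
\biggl|\int v\,d\sigma\biggr|\le\|v\|_\calW\quad(v\in\calW).
\]
It has total mass zero. Let $\Delta$ be its distribution function. Every polynomial $\psi$ with $\psi(0)=0$
has the form $izV'$, so the last inequality gives $\abs{\re\int\psi\Delta\,dm}\le\int\abs\psi\,dm$.
Multiplying $\psi$ by a phase removes the real part. Since the dual of $zH^1$ is $L^\infty/H^\infty$, we get
$\dist(\Delta,H^\infty)\le1$.

Theorem~\ref{T4.1} provides a rational $g$ of degree at most $n-1$ with $\|\Delta-g\|_\infty\le C_1$, an
absolute constant. As $\Delta$ is real, $\abs{\im g}\le C_1$ on $\ol\bbD$. Proposition~\ref{P5.2}, applied to
$(g-g(0))/3C_1$, gives
\[
\biggl|\int u\,d(\re g)\biggr|\le CE_n(u),\qquad\|d(\re g)\|\le Cn .
\]
So $\xi=\Delta-\re g$ has $\|\xi\|_\infty\le C$ and $\|d\xi\|\le Cn$. By Proposition~\ref{P5.1},
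\[
\Omega_N(u)=\int u\,d\xi+\int u\,d(\re g)\le CE_n(u).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theorems for $\bbR$}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following result completes the proofs of Theorems~\ref{T1.2} and \ref{T1.3}.

\begin{proposition}\label{P6.1}
Fix $n$. If $\mu$ is a measure on $\bbR$, the image of its $L_n$ under $\chi$ equals $L_n(\hat\mu,\beta)$ for
some $\hat\mu$ on $\partial\bbD$ and some $\beta$. Conversely, every $L_{b,f,\beta}$ with $b\in\calB_n$ is a
weak limit of such images, coming from compactly supported measures.
\end{proposition}

\begin{proof}
The measure $K_{n-1}\,d\mu$ does not change if $\mu$ is multiplied by a constant, so we ignore normalization.
Let $\hat\mu$ be the image of $(1+x^2)^{n-1}d\mu$ under $\chi$. The formula $p(x)=(x+i)^{n-1}q(\chi(x))$
defines a unitary map between the polynomials of degree less than $n$ in $L^2(d\hat\mu)$ and in $L^2(d\mu)$.
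So $\chi$ carries $K_{n-1}\,d\mu$ to the corresponding measure for $\hat\mu$.

Let $\mu'$ be the Gauss quadrature measure on the zeros $x_j$ of $P_n$. Then $\hat\mu'$ and $\hat\mu$ induce
the same inner product in degree less than $n$. Put $P=\prod(z-\chi(x_j))$. The polynomial $P-z\Phi_{n-1}$ has
degree less than $n$ and is orthogonal to $z,\dots,z^{n-1}$ in $L^2(d\hat\mu')$. So it equals
$P(0)\Phi_{n-1}^*$. Since $\abs{P(0)}=1$, $P$ is a POPUC for $\hat\mu$. This proves the first statement.

For the converse, recall that finite Blaschke products are dense among Schur functions. So we may assume that
$f$ is one. After small rotations of $f$ and $\beta$, we may also assume $b(1)f(1)\ne1$ and $\beta b(1)\ne1$.
Then $K_{n-1}^{-1}\,d\kappa_{b,f}$ and $K_{n-1}^{-1}\,d\kappa_{b,\beta}$ are $\hat\mu$ and $\hat\mu'$ for
finitely supported measures $\mu,\mu'$ on $\bbR$, and $\mu'$ has $n$ atoms. By Proposition~\ref{P2.1}(iii),
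$\mu$ and $\mu'$ have the same moments through order $2n-2$.

Let $s=\int x^{2n-1}(d\mu'-d\mu)$ and
\[
d\mu_t=d\mu+\abs s\,t^{1-2n}\delta_{t\operatorname{sgn}s}+t^{-1}\mathbf 1_{[0,1]}\,dx .
\]
This measure has compact, infinite support. As $t\to\infty$, its moments through order $2n-1$ tend to those
of $\mu'$. So the zeros of its $P_n$ tend to the atoms of $\mu'$. The coefficients of its $K_{n-1}(x,x)$, a
polynomial of degree $2n-2$, tend to those for $\mu$. The two added terms therefore contribute mass $O(1/t)$
to $K_{n-1}\,d\mu_t$. Hence the image of $L_n$ for $\mu_t$ tends weakly to $L_{b,f,\beta}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness for a Fixed Measure}\label{s7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To prove Theorem~\ref{T1.4}, we show that an example can be placed after any prescribed string of Verblunsky
coefficients without loss.

\begin{lemma}\label{L7.1}
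Let $\mu_0$ have Verblunsky coefficients $\gamma_0,\gamma_1,\dots$, and suppose
$\abs{\int u\,dL_k(\mu_0,\beta)}>A$. Then there is $t\in(0,1)$ with the following property. For every $N\ge1$
and all $\alpha_0,\dots,\alpha_{N-2}\in\bbD$, there is $\lambda\in\partial\bbD$ such that the measure
$\mu_\lambda$ with coefficients
\begin{equation}\label{7.1}
\alpha_0,\dots,\alpha_{N-2},\ -\lambda t,\ \lambda\gamma_0,\ \lambda\gamma_1,\ \dots
\end{equation}
obeys $\abs{\int u\,dL_{N+k}(\mu_\lambda,\lambda\beta)}>A$.
\end{lemma}

\begin{proof}
Let $\psi_\alpha(w)=(w-\bar\alpha)/(1-\alpha w)$. By \eqref{1.1}, $B_1=z$ and
$B_{j+2}=z\,\psi_{\alpha_j}(B_{j+1})$. Let $\calS[h]$ be the result of running this recursion with
$\gamma_0,\dots,\gamma_{k-2}$, starting from $zh$ in place of $z$. Then $L_k(\mu_0,\beta)=L_{\calS[1],f,\beta}$,
where $f$ has Schur parameters $\gamma_{k-1},\gamma_k,\dots$.

For $\abs\lambda=1$, we have $\psi_{\lambda\alpha}(w)=\bar\lambda\psi_\alpha(\lambda w)$, and $\lambda f$ has
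Schur parameters $\lambda\gamma_{k-1},\lambda\gamma_k,\dots$. So Proposition~\ref{P2.1}(i) gives
\[
L_{N+k}(\mu_\lambda,\lambda\beta)=L_{b_\lambda,f,\beta},\qquad b_\lambda=\calS[\psi_{-t}(\lambda B_N)].
\]
By Lemma~\ref{L2.2}, the average of these measures over $\lambda$ has distribution function
$\frac1\pi\im[\Gamma_{\calS[t],f}-\Gamma_{\calS[t],\beta}]$. This average does not depend on $N$ or on the
$\alpha_j$. Taking $N=1$ shows that its norm is at most $2(k+1)$. As $t\uparrow1$, its Fourier coefficients
tend to those of $L_k(\mu_0,\beta)$, so it converges weakly to that measure. Choose $t$ so that its integral
against $u$ exceeds $A$ in modulus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
(i) The lemma with $N=1$ shows that $E_n(u)$ is nondecreasing. It is positive by Proposition~\ref{P5.1}, and
it is $O(n)$. So $\limsup_kE_k(u)/E_{k+N}(u)=1$ for each $N$. Let $U_j$ be the set of $\mu$ such that
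$\abs{\int u\,dL_n(\mu,\beta)}>(1-1/j)E_n(u)$ for some $n\ge j$ and some $\beta$. It is open, and it is dense
by the lemma. By Baire's theorem, $\bigcap U_j$ is a dense $G_\delta$. On it, \eqref{1.11} holds.

\smallskip
(ii) If $u\in\calW$, then $E_n(u)\le C\|u\|_\calW$. Conversely, suppose $\Omega_n(u)$ is bounded. Then $u$ is a
uniform limit of functions $\re V_n$ with $V_n'$ bounded in $H^1$. The $V_n'$ converge locally uniformly to the
derivative of the analytic completion of $u$, so $u\in\calW$.

Now let $u\notin\calW$, so that $E_n(u)\to\infty$. For each $j$, choose $\mu_0$, $k$, $\beta$, and $t$ as in the
lemma with $A=j$. By continuity, we may take only finitely many $\gamma_i$ nonzero. Suppose a finitely
supported sequence of coefficients has been built, with $\abs{\int u\,dL_{n_i}}>i$ for $i<j$ and suitable
$\beta_{n_i}$. Use its first $N-1$ terms as the prescribed string in \eqref{7.1}, with $N$ large. The earlier
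inequalities then hold for every continuation of the string, because the string fixes the moments of order
less than $N$.

The sum $-\sum\log(1-\abs{\alpha_i}^2)$ over the whole sequence \eqref{7.1} is finite and does not depend on
$\lambda$ or on large $N$. So we can also arrange that it is at most $N/j$. Put $n_j=N+k$ and continue. The
limiting measure has $S_n=o(n)$ and $\abs{\int u\,dL_{n_j}}>j$ for all $j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Zeros in Arcs}\label{s8}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~\ref{T1.5}. Write $A=[S(n+S)]^{1/4}$, so that $n^{1/4}\le A\le2n$. Since
$\Delta_n$ has mean zero,
\begin{equation}\label{8.1}
\|\Delta_n\|_\infty\le D_n\le2\|\Delta_n\|_\infty .
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{1.12}]
Let $\veps=e^{-A}/n$, and let $k$ be the largest number of zeros of $P_n$ in a closed arc of length $\veps$.
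On such an arc $\Delta_n$ can decrease by at most $k$. By Theorem~\ref{T1.3}, its mean over such an arc is at
most $C\log(1/\veps)$ in modulus. Comparing $\Delta_n$ at a point with its means over the arcs on either side,
we find
\begin{equation}\label{8.2}
\|\Delta_n\|_\infty\le C\log(1/\veps)+k\le CA+k .
\end{equation}

Let $z_0$ be one of $k$ zeros in an arc of length $\veps$, and put $Q=P_n/(z-z_0)$. By
Proposition~\ref{P2.1}(iii), the norm of $Q$ in $L^2(d\mu)$ can be computed from a probability measure on the
zeros of $P_n$. As $Q$ is monic and vanishes at all of these but $z_0$,
\[
e^{-S/2}\le\|\Phi_{n-1}\|\le\|Q\|\le\abs{Q(z_0)}.
\]
On $\partial\bbD$, \eqref{1.1} gives $\abs{P_n}\le2\prod_{j\le n-2}(1+\abs{\alpha_j})\le2e^{\sqrt{nS}}$. So
$\abs Q\le2en\,e^{\sqrt{nS}}$ on the circle $\abs{z-z_0}=1/n$. Since $Q$ has $k-1$ zeros within distance $\veps$
of $z_0$, Jensen's formula gives
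\[
e^{-S/2}\le2en\,e^{\sqrt{nS}}(n\veps)^{k-1}.
\]
Thus $(k-1)A\le\log(2en)+\sqrt{nS}+S/2\le CA^2$. With \eqref{8.1} and \eqref{8.2}, this gives $D_n\le CA$.
\end{proof}

\begin{remark}
For OPRL on $[-1,1]$, the Jensen step is replaced by $a_1\cdots a_{n-1}\le\abs{Q(z_0)}\le\veps^{k-1}2^{n-k}$.
Optimizing in $\veps$ gives $\abs{L_n(I)}\le C(1+\sum_{j<n}\log(2/a_j))^{1/2}$ for all intervals $I$. This is
$O(n^{1/2})$ whenever $\liminf(a_1\cdots a_n)^{1/n}>0$.
\end{remark}

For the lower bound we make $b$ and $f$ oscillate out of phase over $k$ geometric scales at one point. The use
of such a ladder of scales is suggested by the spin chains of Vitagliano--Riera--Latorre \cite{VRL}. The next
lemma keeps the cost in $S_n$ small.

\begin{lemma}\label{L8.1}
Let $n\ge6$, let $k$ be an integer with $n^{1/5}\le k\le n/3$, and put $x_j=\tanh(\pi(k+j)/2)$ for
$1\le j\le k$. There are polynomials $p,q$ as in Lemma~\ref{L2.3} such that:
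\begin{enumerate}
\item[{\rm(i)}] For $\abs\lambda=1$, a measure with $b_\lambda/B_n$ constant has $S_n\le C\min(k^2,k^4/n)$.
\item[{\rm(ii)}] There is a function $G$, with $G(x)\ge c$ for $x\in[x_1,1)$, for which
\begin{equation}\label{8.3}
\frac{p(z)}{q(z)}=G(z)\prod_{j=1}^k\frac{z-x_j}{1-x_jz}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\prod(z-x_j)$. Since $e^{-2\pi k}\le1-x_j\le2e^{-\pi k}$, we have $e^{-4\pi k^2}\le\abs X^2\le4^k$ on
$\partial\bbD$. Let $N=\lfloor n/2\rfloor$ and $\ell=C_2k^2/N$, where $C_2$ is a large absolute constant. If
$\ell>1$, put $W=e^{4\pi k^2}$. If $\ell\le1$, put
\[
W(\theta)=8^{-k}\biggl[1+T_N\biggl(\frac{\cos(\theta/2)}{\cos(\ell/2)}\biggr)^2\biggr],
\]
with $T_N$ the Chebyshev polynomial. In both cases $W$ is a positive, even trigonometric polynomial of degree
at most $N$.

By the Fej\'er--Riesz theorem, there are real polynomials $F$ and $q$, without zeros in $\ol\bbD$ and positive
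at $0$, such that on $\partial\bbD$
\[
\abs F^2=W,\qquad\abs q^2=1+\abs p^2,\qquad\text{where }p=XF .
\]
The degrees of $p$ and $q$ are at most $k+N\le n-1$.

Suppose $\ell\le1$. The value of $T_N$ above is at most $1$ in modulus for $\ell\le\abs\theta\le\pi$, and at
most $e^{N\ell}$ in modulus everywhere. It is at least $\frac12e^{cN\ell}$ for $\abs\theta\le\ell/2$. So we can
fix $C_2$ such that
\[
\abs p^2\ge1\quad(\abs\theta\le\ell/2),\qquad\abs p^2\le2^{1-k}\quad(\ell\le\abs\theta\le\pi),
\]
and $e^{-Ck^2}\le\abs p^2\le e^{Ck^2}$ on all of $\partial\bbD$. If $\ell>1$, then $1\le\abs p^2\le e^{Ck^2}$ on
$\partial\bbD$. Since $2^{1-k}\le1/k\le k^4/n$, in both cases
\begin{equation}\label{8.4}
\log q(0)^2=\int\log(1+\abs p^2)\,dm\le C\min(k^2,k^4/n).
\end{equation}

(i) With $q_\lambda=q+\lambda p^*$, we have $\Phi_{n-1}^*=q_\lambda/q_\lambda(0)$. On $\partial\bbD$,
$\abs{q_\lambda}^{-2}=\re\frac{q-\lambda p^*}{q+\lambda p^*}$. Since $\abs{\varphi_{n-1}}^{-2}dm$ is a
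probability measure,
\[
e^{S_n}=\int\frac{dm}{\abs{\Phi_{n-1}}^2}=\abs{q_\lambda(0)}^2\int\frac{dm}{\abs{q_\lambda}^2}
=q(0)^2-\abs{p^*(0)}^2 .
\]
Now use \eqref{8.4}.

\smallskip
(ii) Equation \eqref{8.3} holds with $G=q^{-1}F\prod(1-x_jz)$. This function has no zeros in $\ol\bbD$, is
positive on $[0,1]$, and obeys $\abs G^{-2}=1+\abs p^{-2}$ on $\partial\bbD$. So
\[
-2\log G(x)=\int\calP_x\log(1+\abs p^{-2})\,dm .
\]
The set where $\abs p\ge1$ contributes at most $\log2$. Its complement is empty if $\ell>1$. Otherwise it lies
in $\abs\theta\ge\ell/2$, where $\calP_x\le Ce^{-\pi k}\ell^{-2}$ for $x\ge x_1$. As $\ell\ge1/n\ge k^{-5}$, it
contributes at most $Ck^{12}e^{-\pi k}\le C$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{1.12}]
Let $D$ be the supremum in \eqref{1.12}. Taking $\mu=m$ and arcs that shrink to a zero shows $D\ge1$, so we may
assume $n$ is large. Let $k=\lfloor c_0A\rfloor$, with $c_0$ a small absolute constant. Then
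$n^{1/5}\le k\le n/3$. Since $\min(A^2,A^4/n)\le2S$, the bound in Lemma~\ref{L8.1}(i) is at most $S$.

Let $r=zp/q$. By Proposition~\ref{P2.1} and \eqref{8.1}, we have
$\abs{\im(\Gamma_{b_\lambda,f}-\Gamma_{b_\lambda,\beta})}\le\pi D$ in $\bbD$ whenever $\|f\|_\infty<1$ and
$\abs\lambda=\abs\beta=1$. Averaging over $\lambda$ replaces $b_\lambda$ by $r$. Averaging over $\beta$ then
removes the second term. So, for any Schur function $f$ and any $x\in\bbD$, the analytic function
$w\mapsto\Gamma_{r,wf}(x)$ has imaginary part bounded by $\pi D$ in $\bbD$. Its derivative at $w=0$ is
$\int_0^xfr'\,dz$, and this is therefore at most $4D$ in modulus. Hence
\begin{equation}\label{8.5}
\biggl|\int_{x_1}^{x_k}fr'\,dx\biggr|\le8D .
\end{equation}

The variable $s=\log\frac{1+z}{1-z}$ maps $\bbD$ onto $\abs{\im s}<\pi/2$ and $x_j$ to $s_j=\pi(k+j)$. So
$f=\cos s/\cosh(\pi/2)$ is a Schur function. The product in \eqref{8.3} equals $\prod_j\tanh((s-s_j)/2)$. It
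follows that $r\sin s$ has constant sign on $[s_1,s_k]$, and that $\abs{r\sin s}\ge c$ at the points of this
interval at distance at least $\pi/4$ from all the $s_j$. Integrating by parts,
\[
8D\ge\frac1{\cosh(\pi/2)}\biggl|\int_{s_1}^{s_k}r\sin s\,ds\biggr|-2\ge c(k-1)-2 .
\]
For large $n$ this gives $D\ge cA$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Measures in $\bbC$}\label{s9}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For Theorem~\ref{T1.6} we need Proposition~\ref{P3.1} with vector values. Let $b$ be a row and $f$ a column of
analytic functions, of the same finite length, with Euclidean norms $\abs b,\abs f<1$ in $\bbD$. Define
$\Gamma_{b,f}$ by $\Gamma_{b,f}'=b'f/(1-bf)$ and $\Gamma_{b,f}(0)=0$.

\begin{proposition}\label{P9.1}
$\|\Gamma_{b,f}\|_*\le C$, whatever the length of the vectors.
\end{proposition}

\begin{proof}
Make the same reductions as in the proof of Proposition~\ref{P3.1}. Put
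\[
t_b=\frac{1-\abs b^2}{\abs{1-bf}}\le2,\qquad
Y_b=\frac{\abs{b'}^2}{1-\abs b^2}+\frac{\abs{b'b^*}^2}{(1-\abs b^2)^2},
\]
where $^*$ is now the adjoint. Define $t_f$ and $Y_f$ in the same way. Let $\delta=t_bt_f\le1$ and
$Y=Y_b+Y_f$. Then $\partial\bar\partial\log\delta=-Y$.

Write $b'f=b'b^*+b'(f-b^*)$ and use $\abs{f-b^*}^2\le2\abs{1-bf}$. This gives
\[
\biggl|\frac{b'f}{1-bf}\biggr|\le\bigl(t_b+\sqrt{2t_b}\bigr)Y_b^{1/2}\le(8t_bY_b)^{1/2},
\]
and likewise $\abs{bf'/(1-bf)}\le(8t_fY_f)^{1/2}$. Hence
$\abs{\partial\log\delta}\le5(Y_b^{1/2}+Y_f^{1/2})$, and $\abs{\partial\log\delta}^2\le50Y$. It follows that
\[
\partial\bar\partial\,\delta^{1/100}\le-\tfrac1{200}\,\delta^{1/100}Y\le-\tfrac1{200}\,\delta^{1/2}Y .
\]
By \eqref{3.2}, $\int\delta^{1/2}Y\,d\tau\le200$. Since $\min(t_b,t_f)\le\delta^{1/2}$, \eqref{3.5} holds with
$8\delta^{1/2}Y$ in place of $\delta Y$. The proof ends as before, by \eqref{3.3}.
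\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.6}]
We will show that $\Lambda(z)=\sum_{\ell\ge1}c_\ell z^\ell/\ell$ obeys $\|\Lambda\|_*\le C$. The first assertion
is then the case $a=0$ of \eqref{1.9}. For a polynomial $V$, the difference in \eqref{1.13} equals
$\int\zeta V'(\zeta)\Lambda(\bar\zeta)\,dm$, so \eqref{1.13} follows from Fefferman's inequality and
approximation.

Dilating $\mu$ by $t<1$ replaces $\Lambda(z)$ by $\Lambda(tz)$. So we may assume that the operator $M$ of
multiplication by $z$ on $L^2(d\mu)$ has norm less than $1$. Let $Q$ be the projection onto the polynomials of
degree less than $n$, and let $e$ be the normalized orthogonal polynomial of degree $n-1$. Write $M$ in blocks
$M_{ij}$ with respect to $\ran Q\oplus\ker Q$. The eigenvalues of $M_{11}$ are the $z_j$
\cite[Prop.~2.2]{Sim}, so $c_\ell=\tr(QM^\ell Q)-\tr M_{11}^\ell$.

By the Schur complement formula, on $\ran Q$,
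\[
Q(1-zM)^{-1}Q=(1-zH(z))^{-1},
\]
where $H(z)=M_{11}+zM_{12}(1-zM_{22})^{-1}M_{21}$. Therefore
\begin{equation}\label{9.1}
z\Lambda'(z)=\tr(1-zH(z))^{-1}-\tr(1-zH(0))^{-1}.
\end{equation}
If $0<\abs z<1$, $x\in\ran Q$, and $y=z(1-zM_{22})^{-1}M_{21}x$, then $M(x,y)=(H(z)x,y/z)$. This shows that
$\|H(z)\|\le\|M\|<1$.

The block $M_{21}$ vanishes on the orthogonal complement of $e$. So $H(z)=H_0+h(z)e^*$, where $H_0$ is
constant, $H_0e=0$, and $h(z)=H(z)e$. Let $R=(1-H_0H_0^*)^{1/2}$, and put
\[
f(z)=R^{-1}h(z),\qquad b(z)=z\,e^*(1-zH_0)^{-1}R .
\]
Since $HH^*=H_0H_0^*+hh^*<1$, we have $\abs f<1$. The vector $y=(1-\bar zH_0^*)^{-1}e$ obeys
$y=e+\bar zH_0^*y$, and $H_0^*y\perp e$. So $\abs{Ry}^2=\abs y^2-\abs{H_0^*y}^2\le1$, which means
$\abs{b(z)}\le\abs z$.

Finally,
\[
\det(1-wH(z))=\det(1-wH_0)\,(1-b(w)f(z)).
\]
Applying $-w\,\partial_w\log$ to both sides gives
\[
\tr(1-wH(z))^{-1}=\tr(1-wH_0)^{-1}+\frac{w\,b'(w)f(z)}{1-b(w)f(z)}.
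\]
By \eqref{9.1}, $\Lambda=\Gamma_{b,f}-\Gamma_{b,f(0)}$, and Proposition~\ref{P9.1} applies to both terms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} V.~M.~Adamjan, D.~Z.~Arov, and M.~G.~Krein, \emph{Infinite Hankel matrices and generalized
Carath\'eodory--Fej\'er and Riesz problems}, Funct. Anal. Appl. \textbf{2} (1968), 1--18.

\bibitem{AvS} J.~Avron and B.~Simon, \emph{Almost periodic Schr\"odinger operators, II. The integrated density
of states}, Duke Math. J. \textbf{50} (1983), 369--391.

\bibitem{Gar} J.~B.~Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{GK} L.~Golinskii and S.~Khrushchev, \emph{Ces\`aro asymptotics for orthogonal polynomials on the unit
circle and classes of measures}, J. Approx. Theory \textbf{115} (2002), 187--237.

\bibitem{H1} A.~Hardy, \emph{Average characteristic polynomials of determinantal point processes}, Ann. Inst.
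H. Poincar\'e Probab. Statist. \textbf{51} (2015), 283--303.

\bibitem{H2} A.~Hardy, \emph{Polynomial ensembles and recurrence coefficients}, Constr. Approx. \textbf{48}
(2018), 137--162; arXiv:1709.01287.

\bibitem{Kh} S.~Khrushchev, \emph{Schur's algorithm, orthogonal polynomials, and convergence of Wall's
continued fractions in $L^2(\mathbb T)$}, J. Approx. Theory \textbf{108} (2001), 161--248.

\bibitem{LS} A.~Laptev and Yu.~Safarov, \emph{Szeg\H{o} type limit theorems}, J. Funct. Anal. \textbf{138}
(1996), 544--559.

\bibitem{NT} F.~Nazarov and S.~Treil, \emph{The hunt for a Bellman function: applications to estimates for
singular integral operators and to other classical problems of harmonic analysis}, St. Petersburg Math. J.
\textbf{8} (1997), 721--824.

\bibitem{Pek} A.~A.~Pekarskii, \emph{Tchebycheff rational approximation in the disk, on the circle, and on a
closed interval}, Mat. Sb. \textbf{133} (1987), 86--102.

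\bibitem{Pel85} V.~V.~Peller, \emph{Hankel operators in the perturbation theory of unitary and self-adjoint
operators}, Funct. Anal. Appl. \textbf{19} (1985), 111--123.

\bibitem{PelB} V.~V.~Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003.

\bibitem{Pom} Ch.~Pommerenke, \emph{Schlichte Funktionen und analytische Funktionen von beschr\"ankter
mittlerer Oszillation}, Comment. Math. Helv. \textbf{52} (1977), 591--602.

\bibitem{She} D.~Shepard, \emph{A two-dimensional interpolation function for irregularly-spaced data}, Proc.
23rd ACM National Conference (1968), 517--524.

\bibitem{Sk} B.~Simanek, \emph{Weak convergence of CD kernels: A new approach on the circle and real line},
J. Approx. Theory \textbf{164} (2012), 204--209; arXiv:1103.1945.

\bibitem{OPUC} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Parts 1 and 2}, AMS Colloquium
Publications \textbf{54}, Providence, RI, 2005.

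\bibitem{Sim} B.~Simon, \emph{Weak convergence of CD kernels and applications}, Duke Math. J. \textbf{146}
(2009), 305--330; arXiv:0707.2578.

\bibitem{VRL} G.~Vitagliano, A.~Riera, and J.~I.~Latorre, \emph{Volume-law scaling for the entanglement entropy
in spin-$1/2$ chains}, New J. Phys. \textbf{12} (2010), 113049.

\end{thebibliography}

\end{document}
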